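\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1:\/} }{\qed}
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:\/} }
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bk}{{\bf k}}
\newcommand{\pl}{\partial}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
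\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Integrals over Grassmannians and\\ nonlinear differential equations for rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and van Moerbeke showed that the Laplace transform of the sample canonical correlations, an integral over a Grassmannian, is governed by Painlev\'e V in the complex case. In the real and quaternionic cases they found relations coupling Grassmannians of different dimensions. We determine, for every $\beta>0$, whether the corresponding Selberg-type integral satisfies a closed algebraic differential equation valid in all dimensions. It does so precisely when $\beta$ is rational. If $\beta=r/s$ in lowest terms, the smallest order of such an equation for the logarithmic derivative is $r+s$. We also find the smallest order in each fixed dimension, for generic parameters. The equations carry over to hook-length expectations on partitions and to largest eigenvalues. In particular, the Tracy--Widom distribution satisfies an algebraic differential equation for every rational Dyson index.
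\end{abstract}

\tableofcontents

\subsubsection*{The Grassmannian integral and closed differential equations}

Fix $\beta>0$; the Dyson index is $2\beta$. A triple $(p,q,n)$ is {\em admissible} if $p\geq1$ is an integer and $q,n$ are real, with $q>p-1$ and $n-q>p-1$. Let $\langle\,\cdot\,\rangle$ be the expectation for the probability measure on $[0,1]^p$ proportional to
\begin{equation}\label{measure}
|\Delta_p(t)|^{2\beta}\prod_{i=1}^p t_i^{\beta(q-p+1)-1}(1-t_i)^{\beta(n-q-p+1)-1}dt_i ,
\end{equation}
and set
\begin{equation}
I(x)=I^{(\beta)}_{n,p,q}(x):=\Bigl\langle \exp\Bigl(x\sum_1^p t_i\Bigr)\Bigr\rangle .
\end{equation}
For $\beta=1/2,1,2$ and integers $p\leq q\leq n/2$, this is the normalized integral over the real, complex or quaternionic Grassmannian of \cite{AvM}. Theorems 0.2, 0.3 and 6.2 of that paper give, for $\beta=1$, a second order equation for $I'/I$ with coefficients polynomial in $p,q,n$, namely Painlev\'e V. For $\beta=1/2$ and $2$, the equation found there is not closed: it also involves the integrals in dimensions $p\pm2$, respectively $p\pm1$. For general $\beta$ there is a linear system for $I$, but its size is $p+1$ (Davis \cite{Davis}, Forrester and Kumar \cite{FK}).

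Say that a function or power series $f$ has {\em type $(d,\Lambda)$} if $v=f'/f$ satisfies
\begin{equation}\label{ADE}
P\bigl(x,v,v',\ldots,v^{(d)}\bigr)=0
\end{equation}
for some non-zero complex polynomial $P$ of total degree at most $\Lambda$. Let $\ord f$ be the least $d$ for which $f$ has some type $(d,\Lambda)$, or $\infty$ if there is none. A rational $\beta$ will always be written $\beta=r/s$, with $r,s$ coprime positive integers.

\begin{theorem}\label{T1}
{\rm (i)} Let $\beta=r/s$. There is an integer $\Lambda$, depending only on $\beta$, such that $I$ has type $(r+s,\Lambda)$ for every admissible triple. Moreover, there is one non-zero polynomial $P_\beta$, with coefficients in $\BQ[p,q,n]$, such that for all admissible triples
$$P_\beta\bigl(x,v,v',\ldots,v^{(r+s)}\bigr)=0,\qquad v=I'/I .$$

{\rm (ii)} The order $r+s$ is optimal. Given $d<r+s$ and any $\Lambda$, there are integers $p\leq q\leq n/2$ for which $I$ does not have type $(d,\Lambda)$.

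{\rm (iii)} If $\beta$ is irrational, the conclusion of {\rm (ii)} holds for every $d$.
\end{theorem}

So the optimal order is $2$ for the complex Grassmannian and $3$ for the real and quaternionic ones. We do not write out $P_\beta$. For the real and quaternionic cases, section 5 gives an explicit closed equation of order $5$, as a $3\times3$ determinant.

\subsubsection*{Hypergeometric functions and the exact order}

For a partition $\lb$, whose box $(i,j)$ has arm $\lb_i-j$ and leg $\lb_j^\top-i$, put
$$(a)_\lb=\prod_{(i,j)\in\lb}(a-c_{ij}),\qquad c_{ij}:=\beta(i-1)-(j-1),$$
$$h_\lb=\prod_{(i,j)\in\lb}({\rm arm}+1+\beta\,{\rm leg})({\rm arm}+\beta+\beta\,{\rm leg}).$$
For complex $a,b,c,e$, with $c\notin\{c_{ij}\}$, define the formal series
\begin{equation}\label{FG}
F(a,b,e;c;x)=\sum_\lb\frac{(a)_\lb(b)_\lb(e)_\lb}{(c)_\lb\,h_\lb}\,x^{|\lb|},\qquad
G(a,b;c;x)=\sum_\lb\frac{(a)_\lb(b)_\lb}{(c)_\lb\,h_\lb}\,x^{|\lb|}.
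\end{equation}
These are restrictions of the Jack hypergeometric function ${}_2F_1^{(1/\beta)}$, and $I(x)=G(\beta p,\beta q;\beta n;x)$.

\begin{theorem}\label{T2}
{\rm (i)} If $\beta=r/s$, then $F$ and $G$ have type $(r+s,\Lambda)$ for all values of the parameters, with $\Lambda$ depending only on $\beta$.

{\rm (ii)} Suppose $a,b,e\notin\{c_{ij}\}$, and let $c$ be transcendental over $\BQ(\beta,a,b,e)$. Then
$$\ord F=\ord G=\left\{\begin{array}{ll} r+s,&\beta=r/s,\\ \infty,&\beta\notin\BQ.\end{array}\right.$$
\end{theorem}

If the equation is allowed to depend on $p$ in an arbitrary way, the order drops, and again it can be found exactly.

\begin{theorem}\label{T3}
Put $s=\infty$ when $\beta$ is irrational. For every admissible triple,
$$\ord I\leq\min(p,s),$$
with equality whenever $n$ is transcendental over $\BQ(\beta,q)$.
\end{theorem}

For irrational $\beta$, this says that in general no nonlinear equation improves on the order given by the linear system of \cite{Davis,FK}. The upper bounds in these three theorems are proved in section 3, and the proofs are completed in section 4.

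\subsubsection*{Hook lengths and largest eigenvalues}

Section 6 extends to all $\beta$ the relation of \cite{AvM} between $G$ and hook lengths, and transfers the equations to the largest eigenvalue of the classical ensembles. A limit then gives the following.

\begin{theorem}\label{T4}
If $\beta=r/s$, the Tracy--Widom distribution function $TW_{2\beta}$, of Dyson index $2\beta$, satisfies $\ord TW_{2\beta}\leq r+s$ on the whole real line.
\end{theorem}

No optimality is claimed in Theorem \ref{T4}, and nothing is proved about $TW_{2\beta}$ for irrational $\beta$.

\subsubsection*{Earlier work and method}

Beyond the Dyson indices $1,2,4$, the closest results known to me concern integer $\beta$. Rumanov \cite{Rumanov} found a $2\times2$ Lax pair with $\beta$ moving poles for $TW_{2\beta}$, and asked about the other values of $\beta$. After work of Grava, Its, Kapaev and Mezzadri \cite{GIKM} and of Its and Prokhorov \cite{IP} on $TW_6$, Wang and Xu \cite{WX} obtained Painlev\'e II representations of $TW_{2\beta}$ for all integers $\beta\geq3$. In that range their result is much more explicit than Theorem \ref{T4}. In conformal field theory, Iorgov, Lisovyy and Teschner \cite{ILT} solved Riemann--Hilbert problems by means of conformal blocks with a degenerate field. Bershtein and Shchechkin \cite{BS}, and Bershtein, Grigorev and Shchechkin \cite{BGS}, developed this for central charges corresponding to integer $\beta$ or $1/\beta$.

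Our starting point is the same as in \cite{ILT}: we insert an auxiliary variable $z$ and obtain the equation of Belavin, Polyakov and Zamolodchikov. It reduces to a Gauss equation when $z$ is of order $1$, and again when $z$ is of order $1/x$. For $\beta=r/s$, a chain of $2s$ formal solutions closes up under both reductions. This yields a Fuchsian operator in $z$ of order $2s$, which takes the place of Rumanov's pair. A parameter count then gives
$$r+s=2+(r-1)+(s-1).$$
The three terms count the connection, a cyclic vector and a solution at $z=\infty$. The first term comes from Katz's index of rigidity \cite{Katz}. The lower bounds combine the poles of (\ref{FG}) in $c$ with Hurwitz's recursion \cite{Hurwitz} for series solutions of algebraic differential equations.

\section{Hypergeometric functions and a linear PDE}

\subsection{Three preliminary facts}

Kaneko's integral \cite{Kaneko} (see \cite[(2.3.14)]{AvM} or \cite[Prop.~13.1.4]{Forrester}) reads, in our notation,
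\begin{equation}\label{kaneko}
\Bigl\langle\prod_1^p(1-xt_i)^{-e}\Bigr\rangle=F(\beta p,\beta q,e;\beta n;x).
\end{equation}
Here and below, $a=\beta p$ is substituted first, so that only partitions with at most $p$ rows occur. Since
\begin{equation}\label{confluence}
G(a,b;c;x)=\lim_{e\to\infty}F(a,b,e;c;x/e)
\end{equation}
coefficient by coefficient, we recover $I(x)=G(\beta p,\beta q;\beta n;x)$.

Next, transposing the partitions in (\ref{FG}) gives the familiar duality (compare \cite{FK}); the subscript indicates the value of $\beta$:
\begin{equation}\label{duality}
\begin{split}
F_\beta(a,b,e;c;x)&=F_{1/\beta}(-a/\beta,-b/\beta,-e/\beta;-c/\beta;x),\\
G_\beta(a,b;c;x)&=G_{1/\beta}(-a/\beta,-b/\beta;-c/\beta;-x/\beta).
\end{split}
\end{equation}

Finally, we need to pass between generic and special parameters.

\begin{lemma}\label{spec}
Among series $f=1+O(x)$, type $(d,\Lambda)$ is preserved by rescaling $x$ and by coefficientwise limits. Suppose the coefficients of $f$ are rational functions of some parameters over a field $K_0\subset\BC$. Suppose $f$ has type $(d,\Lambda)$ at one point with coordinates algebraically independent over $K_0$, or on a Zariski dense set. Then it has that type wherever it is defined, and (\ref{ADE}) holds identically with a non-zero $P$ whose coefficients are polynomials over $K_0$ in the parameters.
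\end{lemma}

\begin{proof}
Rescaling is clear. Form the matrix whose columns are the Taylor coefficients of the finitely many monomials of degree at most $\Lambda$ in $x,v,\ldots,v^{(d)}$. The series has type $(d,\Lambda)$ if and only if all maximal minors vanish. Each minor is a polynomial over $\BQ$ in finitely many coefficients of $f$, which gives the assertion on limits. Under either hypothesis the minors vanish as rational functions of the parameters. A kernel vector, cleared of denominators, gives $P$.
\end{proof}

\subsection{The equation in $x$ and $z$}

Write $\pl=\pl/\pl z$, $D=z\pl$, $D_x=x\,\pl/\pl x$, and
$$\ve(\nu)=\nu(\nu+1-c),\qquad H=\ve(D)-z^{-1}(D-a)(D-b),\qquad N=(z-1)D .$$
Consider the equation
\begin{equation}\label{PDE}
\beta(1-x)D_x\Phi=\bigl(H-x(zH+eN)\bigr)\Phi .
\end{equation}
Put $u=1/z$ and $y=xz$, so that $x=uy$, and introduce the rings
$$\cR=\BC[[u,y]],\qquad \cA=\BC[[x,y]]\subset\cR,\qquad \cB=\BC[[x,u]]\subset\cR .$$
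Elements of $\cA$ contain only non-negative powers of $z$, and elements of $\cB$ only non-positive ones. Set $\gamma=c+\beta-1$, and assume $c\notin\BQ+\BQ\beta$.

For each $\nu\in\beta\BZ\cup(\gamma+\beta\BZ)$, equation (\ref{PDE}) has a unique solution
$$x^{\ve(\nu)/\beta}\,Y_\nu,\qquad Y_\nu\in z^\nu\bigl(1+(u,y)\cR\bigr).$$
Indeed, the equation has the form $(\ve(D)-\beta D_x)\Phi=$ terms of higher degree in $u,y$. The coefficient of $u^iy^j$ is therefore found by dividing by
$$\ve(\nu+j-i)-\ve(\nu)-\beta j=(j-i)(2\nu+j-i+1-c)-\beta j,$$
and this is non-zero for $(i,j)\neq(0,0)$. The coefficients of $Y_0$ are rational functions of the parameters.

\begin{lemma}\label{Y0}
We have $Y_0=\sum_{k\geq0}f_k(x)u^k\in\cB$ and $f_0=F$. With $f_{-1}=0$,
\begin{equation}\label{rec}
\begin{split}
\beta x(1-x)f_k'={}&k(k+c-1)f_k-(k-1+a)(k-1+b)f_{k-1}\\
&+x\bigl((k+a)(k+b)-ek\bigr)f_k+x(k+1)(e-c-k)f_{k+1}.
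\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take first $(a,b,c)=\beta(p,q,n)$, with $(p,q,n)$ admissible. The exponents in (\ref{measure}) are $A=b-a+\beta-1$ and $B=c-a-b+\beta-1$. Put
$$Q=\prod_i(z-t_i)^{-\beta},\quad S_k=\sum_i(z-t_i)^{-k},\quad\rho=z(z-1),$$
and let $\Psi=\langle Q\prod_i(1-xt_i)^{-e}\rangle$, for small $x$ and large $z$. Multiply the integrand by $t_i(t_i-1)/(z-t_i)$, differentiate in $t_i$, sum over $i$ and integrate. There are no boundary terms. So the integral vanishes when the following sum is inserted in it:
\begin{align*}
&(\rho S_2-p)+\beta\bigl(\rho S_2-(2z-1)S_1+p\bigr)+\beta\bigl(\rho(S_1^2-S_2)-p(p-1)\bigr)\\
&\quad+\bigl((A(z-1)+Bz)S_1-(A+B)p\bigr)\\
&\quad+\frac{ex}{1-xz}\Bigl(\rho S_1-p(z-1)-(1-x)\sum_i\frac{t_i}{1-xt_i}\Bigr).
\end{align*}
The five terms come from the multiplier, $Q$, the Vandermonde factor, the Jacobi weight and $\prod(1-xt_i)^{-e}$. Now $\pl Q=-\beta S_1Q$ and $\pl^2Q=\beta(\beta S_1^2+S_2)Q$, while $D_x$ inserts $ex\sum t_i/(1-xt_i)$. Hence
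$$\bigl((D+a)(D+a+1-c)-uD(D+a-b)\bigr)\Psi=\frac{ex(z-1)(D+a)\Psi+\beta(1-x)D_x\Psi}{1-xz}.$$
This is (\ref{PDE}) for $z^a\Psi$. The series $z^a\Psi$ lies in $\cB$, has constant term $1$, and has $u^0$-coefficient $F$ by (\ref{kaneko}). So it equals $Y_0$. These parameter values are Zariski dense, so the first two assertions hold in general. Finally, (\ref{rec}) is the coefficient of $u^k$ in (\ref{PDE}).
\end{proof}

By (\ref{rec}), the field
\begin{equation}\label{field}
{\cal F}=\BC(x)\bigl(f_1/f_0,\ f_2/f_0,\ldots\bigr)
\end{equation}
contains $F'/F$ and is closed under $d/dx$. Therefore $\ord F\leq\trdeg{\cal F}$. Here and in section 3, transcendence degrees are taken over $\BC(x)$.

\subsection{Two expansions in Gauss functions}

Let $\varphi_\nu\in z^\nu(1+u\BC[[u]])$ be the solution of $H\varphi=\ve(\nu)\varphi$, and put
$$\chi_\nu=z^\nu\,{}_2F_1(\nu,\nu+1-c+e;2\nu-\gamma+1;y),\qquad \hat N=\frac{y-1}{x}\,\pl .$$
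For $\nu+\nu'=c-1$, the functions $\varphi_\nu,\varphi_{\nu'}$ solve the same Gauss equation. For $\nu+\nu'=\gamma$, so do $\chi_\nu,\chi_{\nu'}$. The point of the next lemma is that both members of a pair are deformed by the same operator.

\begin{lemma}\label{pairs}
Let $\nu,\nu'\in\beta\BZ\cup(\gamma+\beta\BZ)$.

{\rm (a)} If $\nu+\nu'=c-1$, there are $R_0,R_1\in\cA$ with $Y_\mu=(R_0+R_1N)\varphi_\mu$ for $\mu=\nu,\nu'$.

{\rm (b)} If $\nu+\nu'=\gamma$, there are $\hat R_0,\hat R_1\in\cB$ with $Y_\mu=(\hat R_0+\hat R_1\hat N)\chi_\mu$ for $\mu=\nu,\nu'$.
\end{lemma}

\begin{proof}
Direct computation gives
\begin{align*}
[N,z]&=z(z-1),& N^2&=z(z-1)H+(cz-a-b)N+ab(z-1),\\
[H,z]&=2N+(2-c)z+a+b-1,& [H,N]&=(2z-1)H+cN+ab .
\end{align*}
Let $\varphi=(\varphi_\nu,\varphi_{\nu'})$. Let $V_j$ be the span of the pairs $z^k\varphi$ for $0\leq k\leq j$ and $z^kN\varphi$ for $0\leq k<j$. The first line shows that $V_{j+1}=V_j+zV_j+NV_j$. The second then shows, by induction, that $HV_j\subset V_j$.

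For $k\geq1$, taking the coefficients of $z^{\nu+k}$ and $z^{\nu'+k}$ identifies $V_k/V_{k-1}$ with $\BC^2$, because $\nu\neq\nu'$. On this quotient, $H$ has eigenvalues $\ve(\nu+k)$ and $\ve(\nu'+k)$. Since $c\notin\BQ+\BQ\beta$, the operator $H-\ve(\nu)-\beta j$ is invertible on $V_j$ for $j\geq1$.

Now let $X=zH+\alpha N+\alpha'(z-1)$, with constants $\alpha,\alpha'$. The series $x^{\ve(\nu)/\beta}\sum x^j\psi_j$, with $\psi_0=\varphi$, solves $\beta(1-x)D_x\Phi=(H-xX)\Phi$ if
$$\bigl(H-\ve(\nu)-\beta j\bigr)\psi_j=\bigl(X-\ve(\nu)-\beta(j-1)\bigr)\psi_{j-1}.$$
This recursion has a solution with $\psi_j\in V_j$. For $(\alpha,\alpha')=(e,0)$, uniqueness of $Y_\mu$ gives (a), since $x^jz^k\in\cA$ for $0\leq k\leq j$.

For (b), use the coordinates $x$ and $w=1/y$. Then $D_x$ becomes $D_x+D$, and (\ref{PDE}) becomes
$$\beta(1-x)D_x\Phi=\Bigl(\hat H-x\bigl(w\hat H+(a+b-\gamma)\hat N+ab(w-1)\bigr)\Bigr)\Phi,$$
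where
$$\hat H=D(D-\gamma)-yD(D+1-c+e).$$
The operators $\hat H,\hat N$ are $H,N$ in the variable $w$, with $(a,b,c)$ replaced by $(0,1-c+e,1-\gamma)$. Apply the preceding argument with exponents $-\nu,-\nu'$. The eigenvalue is $\nu(\nu-\gamma)=\ve(\nu)-\beta\nu$, and $x^jw^k=x^{j-k}u^k\in\cB$ for $0\leq k\leq j$. Uniqueness of $Y_\mu$ gives (b).
\end{proof}

\section{A Fuchsian operator of order $2s$}

\subsection{Closing the chain of solutions}

In sections 2 and 3 we assume that $\beta=r/s$, and that $b,c,e$ are algebraically independent over $\BQ$. The parameter $a$ is either transcendental over $\BQ(b,c,e)$, which we call the {\em generic case}, or a negative integer.

Let $\BK=\BC((x))$, and let $\Omega$ be its algebraic closure, with the valuation normalized by ${\rm val}\,x=1$. At a point $\zeta\in{\mathbb P}^1(\Omega)$ we use the local parameter $t=z-\zeta$, or $t=u$ if $\zeta=\infty$.

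\begin{proposition}\label{Lax}
There is a monic operator $L\in\BK(z)[\pl]$ of order $2s$, with $LY_0=0$, having the following property. At every $\zeta\in{\mathbb P}^1(\Omega)$ it has a basis of formal solutions, $s$ of them in $t^{\alpha}\Omega[[t]]$ and $s$ in $t^{\alpha'}\Omega[[t]]$, where
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\zeta&0&1&1/x&\infty&\mbox{other}\\ \hline
\alpha&a&0&0&0&0\\
\alpha'&b&c-a-b&1-\beta-e&1-c+e&0
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
Take the $2s$ series $Y_\nu$ with $\nu$ in the list
$$0,\quad\gamma-\beta,\quad\beta,\quad\gamma-2\beta,\quad\ldots,\quad(s-1)\beta,\quad\gamma-s\beta .$$
Consecutive sums are alternately $c-1$ and $\gamma$. So the list splits into $s$ pairs as in Lemma \ref{pairs}(a). It also splits into $s-1$ pairs as in Lemma \ref{pairs}(b), together with its two ends. At the ends, the Gauss functions are elementary. We have $\chi_0=1$. Since $s\beta=r$ is an integer, Euler's transformation gives
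\begin{equation}\label{euler}
\chi_{\gamma-r}=z^{\gamma-r}(1-y)^{1-\beta-e}\cdot(\mbox{a polynomial in $y$ of degree}\leq r-1);
\end{equation}
the polynomial is a ${}_2F_1$ with upper parameter $1-r$.

Put $\sigma=z(z-1)(1-xz)$, $\cA'=\cA[1/x,1/\sigma]$ and $\cB'=\cB[1/x,z,1/\sigma]$. These are subrings of $\cR[1/x]$ stable under $\pl$, and
$$\cA'\cap\cB'\subset\BK(z).$$
Indeed, after multiplication by a high power of $x\sigma$, an element of the intersection has its powers of $z$ bounded both below and above.

Let ${\cal W}$ be the matrix $(\pl^kY_\nu)$, with rows $0\leq k\leq2s$. By Lemma \ref{pairs},
$${\cal W}=T\,{\cal G}=\hat T\,\hat{\cal G},$$
with $T$ over $\cA'$ and $\hat T$ over $\cB'$. Here ${\cal G}$ is block diagonal, made of the $s$ Wronski matrices of the pairs of $\varphi$'s. Likewise $\hat{\cal G}$ is made of the $s-1$ Wronski matrices of the pairs of $\chi$'s and the two scalars $1$ and $z^{\gamma-r}(1-y)^{1-\beta-e}$. Up to non-zero constants, the Wronskians of the pairs are $z^{c-2}(1-u)^{c-a-b-1}$ and $z^{\gamma-1}(1-y)^{-\beta-e}$. Thus, up to such constants,
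$$\det{\cal G}=z^{s(c-2)}(1-u)^{s(c-a-b-1)},\qquad \det\hat{\cal G}=z^{s(c-2)+1}(1-y)^{1-s(\beta+e)}.$$
Let $g_k$ be the minor of ${\cal W}$ omitting row $k$, divided by
$$z^{s(c-2)}(1-u)^{s(c-a-b-1)}(1-y)^{-s(\beta+e)}.$$
All complex powers of $1-y$ are units of $\cA$, and those of $1-u$ are units of $\cB$. Hence $g_k\in\cA'\cap\cB'\subset\BK(z)$. Also $g_{2s}\neq0$, since its leading coefficient in $u,y$ is the Vandermonde determinant of the distinct numbers $\nu$. So
$$L=\sum_{k=0}^{2s}(-1)^k\frac{g_k}{g_{2s}}\,\pl^k$$
is monic and annihilates all $2s$ series.

It remains to study $L$ locally. Suppose first that ${\rm val}\,\zeta>-1$. The substitution $y=x(\zeta+t)$ converges $x$-adically on each coefficient of $t$. It defines a homomorphism $\cA'\to\Omega((t))$ which commutes with $\pl$, fixes $\BK[z]$, and maps $\cA$ into $\Omega[[t]]$.

The rows of $T$ satisfy $\sum(-1)^kg_kT_k=0$ and $T_{k+1}=\pl T_k+T_k(\pl{\cal G}){\cal G}^{-1}$, where $(\pl{\cal G}){\cal G}^{-1}$ is rational in $z$. The determinant of the first $2s$ rows is $g_{2s}$ times a unit of $\cA'$. These three facts survive the homomorphism. Consequently we obtain a basis of solutions of $L$ at $\zeta$ by applying the operators $R_0+R_1N$ to local bases of solutions of the $s$ Gauss equations $H\varphi=\ve(\nu)\varphi$. These equations have exponents $a,b$ at $0$ and $0,c-a-b$ at $1$, and are regular at other finite points. The operator $N$ preserves each of the spaces $t^\alpha\Omega[[t]]$, $t^{\alpha'}\Omega[[t]]$. This proves the claim at $\zeta$.

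If ${\rm val}\,\zeta\leq-1$ or $\zeta=\infty$, expand $u$ in powers of $t$ and argue in the same way with $\cB'$, $\hat T$ and $\hat N$. The $s-1$ Gauss equations have exponents $0,1-\beta-e$ at $1/x$ and $0,1-c+e$ at $\infty$. At both points, $\chi_0$ supplies one more solution of the first kind, and (\ref{euler}) one more of the second kind. At $\infty$ this uses the degree bound $r-1$.
\end{proof}

\section{Counting parameters}

\subsection{The vector bundle attached to $L$}

Let $M=\Omega(z)[\pl]/\Omega(z)[\pl]L$. This is a differential module of rank $2s$, generated by the class $\xi$ of $1$. Applying operators to the local solutions of Proposition \ref{Lax} identifies
\begin{equation}\label{local}
M_\zeta:=M\otimes\Omega((t))\ \simeq\ \bigl(t^\alpha\Omega((t))\bigr)^s\oplus\bigl(t^{\alpha'}\Omega((t))\bigr)^s .
\end{equation}
Replacing $\Omega((t))$ by $\Omega[[t]]$ on the right defines a lattice $E_\zeta$. For almost all $\zeta$ it is spanned by $\xi,\ldots,\pl^{2s-1}\xi$. So the lattices define a vector bundle $E$ on ${\mathbb P}^1$, and $\xi\in H^0(E)$. We denote the canonical bundle by $\omega$.

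At the four singular points, $\alpha-\alpha'\notin\BZ$. So at every $\zeta$, any submodule of $M_\zeta$ is a partial sum in (\ref{local}), after a constant change of the solutions having equal exponents. Each subquotient $M'$ of $M$ thus has a local form of the same kind, and a bundle $E'$. By the residue theorem on $\det E'$, the degree of $E'$ is minus the sum of its exponents.

This degree is an integer, and $b,c,e$ are linearly independent modulo $\BQ+\BQ a$. By (\ref{table}), $\alpha'$ must therefore occur with the same multiplicity $m$ at all four points. If $M'$ has rank $\varrho$, then
\begin{equation}\label{degree}
\deg E'=(2m-\varrho)a+m(\beta-2).
\end{equation}
Hence $m\beta\in\BZ$, which means $m\in\{0,s\}$. In the generic case we also get $\varrho=2m$, so that {\em $M$ is irreducible}. In both cases,
\begin{equation}\label{chi}
\deg E=r-2s,\qquad h^0(E)-h^1(E)=r .
\end{equation}

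If a section $\xi'$ of $E'$ generates $M'$, then
\begin{equation}\label{wronski}
\deg E'\geq\varrho(\varrho-1)-4m(\varrho-m).
\end{equation}
To see this, note that the Wronskian of $\xi'$ is a non-zero rational section of $\det E'\otimes\omega^{\varrho(\varrho-1)/2}$, regular away from the four points. At each of those points we may make the vanishing orders distinct within each of the two groups of components. So its order there is at least
$$\tbinom m2+\tbinom{\varrho-m}2-\tbinom\varrho2=-m(\varrho-m).$$

The same argument applies to $E^*\otimes\omega\simeq E^*(-2\infty)$. This bundle has degree $-2s-r$, whereas (\ref{wronski}) would require at least $-2s$. Thus
\begin{equation}\label{dual}
\mbox{no section of $E^*\otimes\omega$ generates $M^*$.}
\end{equation}
In the generic case, irreducibility and Serre duality now give $h^1(E)=0$ and $h^0(E)=r$.

\subsection{Deformations}

Let $\fg$ be a differential module over $\Omega(z)$ which is locally a direct sum of modules $t^\theta\Omega((t))$. Assume that each $\theta$ is zero or a non-integer. Assume also that non-zero $\theta$ occur only at the four singular points, exactly $n_\fg$ times at each.

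Define bundles $C^0,C^1$ by the lattices $C^0_\zeta=\bigoplus t^\theta\Omega[[t]]$ and $C^1_\zeta=\nabla C^0_\zeta$, where $\nabla=dz\,\pl$. A summand of $C^1_\zeta$ is $\Omega[[t]]dt$ if $\theta=0$, and $t^{\theta-1}\Omega[[t]]dt$ otherwise. Hence $\deg C^1-\deg C^0=4n_\fg-2\rk\fg$. Let $\nabla_i:H^i(C^0)\to H^i(C^1)$ be the induced maps, and put
$$\eta(\fg)=\dim\ker\nabla_1+\dim\coker\nabla_0 .$$
The kernel of $\nabla_0$ is the space $\fg^\nabla$ of horizontal elements. By Serre duality and integration by parts in the residue pairing, the dual of $\coker\nabla_1$ embeds in $(\fg^*)^\nabla$. Riemann--Roch therefore gives
\begin{equation}\label{eta}
0\leq\eta(\fg)\leq\dim\fg^\nabla+\dim(\fg^*)^\nabla+4n_\fg-2\rk\fg .
\end{equation}

Write the coefficients of $L$ in lowest terms, with monic denominators. Let $\bk\subset\BK$ be the field generated over $\BC(x)$ by the coefficients of these numerators and denominators.

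\begin{lemma}\label{count}
Let $M'\subset M$ be a submodule, possibly zero, and let $\fg\subset\End M$ consist of the endomorphisms preserving $M'$. Then
$$\trdeg\bk\leq h^0(E)+\dim(\fg^*)^\nabla+4n_\fg-2\rk\fg .$$
\end{lemma}

\begin{proof}
Choose an $\Omega$-vector space ${\cal D}$ of derivations of $\Omega$ over $\BC(x)$, of dimension $\trdeg\bk$, no non-zero member of which vanishes on $\bk$. Extend $\delta\in{\cal D}$ to $\Omega(z)$ by $\delta z=0$. Extend it to $\Omega((t))$ by differentiating coefficients and subtracting $\delta(\zeta)\,d/dt$; at $\infty$ nothing is subtracted. These extensions commute with $\pl$ and preserve $\Omega[[t]]$.

We now lift $\delta$ to $M_\zeta$ in two ways. First, choose local solutions adapted to $M'$, and let $\delta$ act on the components in (\ref{local}), with $\delta t^\alpha=\delta t^{\alpha'}=0$. Call this lift $\delta_\zeta$. It preserves $E_\zeta$ and $M'_\zeta$. It commutes with $\pl$, because $\delta$ kills the exponents and the three finite singular points. Second, fix a basis of $M$ adapted to $M'$, and let $\delta_M$ act on the coordinates in that basis.

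The difference $T_\zeta=\delta_\zeta-\delta_M$ lies in $\fg_\zeta$, and it lies in $C^0_\zeta$ for almost all $\zeta$. Moreover $\nabla T_\zeta=-[\pl,\delta_M]\,dz$ is one and the same global element for all $\zeta$. Using the description
$$H^1(C^0)=\Bigl(\bigoplus_\zeta\fg_\zeta/C^0_\zeta\Bigr)\Big/\fg,$$
we define three $\Omega$-linear maps, each on the kernel of the previous one.

\begin{enumerate}
\item Send $\delta$ to the class of $(T_\zeta)$. This class lies in $\ker\nabla_1$.
\item If it vanishes, then $T_\zeta=T+U_\zeta$ with $T\in\fg$ and $U_\zeta\in C^0_\zeta$. The $\nabla U_\zeta$ form a global section of $C^1$. Send $\delta$ to its class in $\coker\nabla_0$, which does not depend on $T$.
\item If this class also vanishes, we can choose $T$ so that $\nabla U_\zeta=0$, and $T$ is then unique modulo $\fg^\nabla$. The lift $\delta'=\delta_M+T=\delta_\zeta-U_\zeta$ commutes with $\pl$ and preserves every $E_\zeta$. Send $\delta$ to the class of $\delta'\xi$ in $H^0(E)/\fg^\nabla\xi$.
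\end{enumerate}

If the last class vanishes too, we can arrange that $\delta'\xi=0$. Then $0=\delta'(L\xi)=(\delta L)\xi$. As $\delta L$ has order less than $2s$, it is zero. Hence $\delta$ kills $\bk$, and $\delta=0$.

Since $\xi$ generates $M$, we have $\dim\fg^\nabla\xi=\dim\fg^\nabla$. Thus
$$\dim{\cal D}\leq\eta(\fg)+h^0(E)-\dim\fg^\nabla,$$
and (\ref{eta}) concludes the proof.
\end{proof}

\subsection{The generic case}

\begin{proposition}\label{upper}
In the generic case, $\ord F\leq r+s$.
\end{proposition}

\begin{proof}
Take $\fg=\End M\simeq\fg^*$. Then $\rk\fg=4s^2$ and $n_\fg=2s^2$, and $\dim\fg^\nabla=1$ by Schur's lemma. Lemma \ref{count} gives $\trdeg\bk\leq r+1$.

The solutions of $L$ in $\Omega[[u]]$ form a space of dimension $s$. This space is stable under the automorphisms of $\Omega$ over $\bk$, so its reduced echelon basis has coefficients in $\bk$. The solution $Y_0/f_0$ has constant term $1$. It is therefore the first basis vector plus a combination of the other $s-1$. So all $f_k/f_0$ lie in an extension of $\bk$ generated by $s-1$ elements, and $\trdeg{\cal F}\leq(r+1)+(s-1)$.
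\end{proof}

\subsection{The terminating case}

\begin{proposition}\label{terminating}
If $a=-p$ is a negative integer, then $\ord F\leq\min(p,r)$. The bound $\ord F\leq p$ also holds for irrational $\beta$, provided $c\notin\BQ+\BQ\beta$.
\end{proposition}

\begin{proof}
The equations (\ref{rec}) with $k>p$ involve only the $f_k$ with $k>p$. Induction on the power of $x$, and then on $k$, shows that these all vanish. So $\trdeg{\cal F}\leq p$, for any $\beta$.

Assume now that $\beta=r/s$ and $p\geq r$. The rational solution $Y_0$ defines a surjection of $M$ onto the trivial module ${\bf1}=\Omega(z)$. We claim that its kernel is the only proper non-zero submodule of $M$.

Suppose a proper quotient of $M$ has $m=s$, and write its rank as $2s-j$, with $j\geq1$. It is generated by the image of $\xi$. So (\ref{degree}) and (\ref{wronski}) give
$$r-2s-jp\geq j^2+j-2s,$$
which is impossible for $p\geq r$. Hence every non-zero submodule has $m=s$. In particular $M$ has a unique irreducible submodule $M'$. Write its rank as $2s-j$, with $j\geq1$. Applied to $\End M'$, inequality (\ref{eta}) reads
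$$0\leq2+8s(s-j)-2(2s-j)^2=2-2j^2 .$$
So $j=1$, which proves the claim.

By (\ref{dual}), a section of $E^*\otimes\omega$ must now lie in $(E/E')^*\otimes\omega$. This line bundle has degree $-p-2$, by (\ref{degree}). So again $h^1(E)=0$ and $h^0(E)=r$.

Let $\fg$ be the stabilizer of $M'$. Then $\rk\fg=4s^2-2s+1$ and $n_\fg=2s^2-s$. It has a filtration with quotients $\End M'$, ${\bf1}$ and $\Hom({\bf1},M')\simeq M'$. As $M'$ is irreducible and non-trivial, $\dim(\fg^*)^\nabla\leq2$. Lemma \ref{count} gives $\trdeg\bk\leq r$.

Finally, the rational solutions of $L$ are the horizontal maps $M\to{\bf1}$, and these form a line. So $Y_0/f_0$ is fixed by the automorphisms of $\Omega$ over $\bk$, and ${\cal F}\subset\bk$.
\end{proof}

\section{Poles and lower bounds}

\subsection{The indicial polynomial}

Here $\beta>0$ is arbitrary, $c$ is an indeterminate, and the remaining parameters lie in a field $K_0\subset\BC$ containing $\beta$. Let $f$ be $F$ or $G$, and write $w=xf'/f=\sum_{k\geq1}w_kx^k$, with $w_k\in K_0(c)$.

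Call $(i,j)$ {\em primitive} if $i\leq s$ or $j\leq r$. For irrational $\beta$, every pair is called primitive. Call $(i,j)$ {\em active} if the numerator in (\ref{FG}) is non-zero for the rectangle with $i$ rows and $j$ columns.

\begin{lemma}\label{poles}
Suppose $f$ satisfies an equation (\ref{ADE}) with coefficients in $K_0[c]$. Then there is a non-zero polynomial $\iota\in K_0[k,c]$, of degree at most $d$ in $k$, such that $\iota(ij,c_{ij})=0$ for all but finitely many primitive active pairs $(i,j)$.
\end{lemma}

\begin{proof}
Rewrite the equation as $P(x,w,D_xw,\ldots,D_x^dw)=0$. Among such non-zero polynomials over $K_0[c]$, choose $P$ of least total degree in the last $d+1$ variables. Let $P_l$ be its partial derivative with respect to the variable $D_x^lw$. By minimality, the series $P_l(w)$ are not all zero. Let $k_0$ be the least of their orders in $x$, and put
$$\iota_0(k)=\sum_{l=0}^dk^l\,[x^{k_0}]P_l(w)\neq0 .$$
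For $k>k_0$, expand $P(w)$ about the truncation $w_{<k}$. The nonlinear terms are $O(x^{2k})$, so the coefficient of $x^{k_0+k}$ gives
$$\iota_0(k)\,w_k=-[x^{k_0+k}]P(w_{<k})\in K_0[c,w_1,\ldots,w_{k-1}].$$
The coefficients of $\iota_0$ lie in $K_0[c,w_1,\ldots,w_{k_0}]$.

If $(i,j)$ is primitive, the only other boxes with the same value $c_{ij}$ are $(i+ls,j+lr)$ with $l\geq1$; for irrational $\beta$ there are none. So $(c)_\lb$ vanishes at $c=c_{ij}$ exactly when $\lb$ contains the box $(i,j)$. The unique smallest such $\lb$ is the $i\times j$ rectangle. If $(i,j)$ is also active, then $w_1,\ldots,w_{ij-1}$ are regular at $c_{ij}$, while $w_{ij}$ has a pole there. For $ij>k_0$, this forces $\iota_0(ij)$ to vanish at $c=c_{ij}$. Clearing the denominators of $\iota_0$ gives $\iota$.
\end{proof}

For fixed $i$, and for fixed $j$, the points $(k,c)=(ij,c_{ij})$ lie on the respective lines
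\begin{equation}\label{lines}
k=i\bigl(\beta(i-1)+1-c\bigr),\qquad k=\frac j\beta\,(c+j-1+\beta).
\end{equation}
All these lines have different slopes. Each line that carries infinitely many primitive active pairs contributes a linear factor to $\iota$. {\em So $d$ is at least the number of such lines.}

\remark For $\beta=1$, the lines are $k=1-c$ and $k=1+c$. With $c=n$, these are the non-zero roots of the indicial equation in the remark after Theorem 6.2 of \cite{AvM}.

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{upper} gives $F$ a type $(r+s,\Lambda)$ at one point with algebraically independent coordinates. Lemma \ref{spec} extends this to all parameters and, by (\ref{confluence}), to $G$. This proves (i).

In (ii), Lemma \ref{spec} turns any equation at the given $c$ into one over $K_0[c]$, with $K_0=\BQ(\beta,a,b,e)$. All pairs are active. If $\beta=r/s$, the lines (\ref{lines}) with $i\leq s$ and those with $j\leq r$ give $d\geq r+s$. If $\beta$ is irrational, there are infinitely many lines, so no equation exists.
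\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Theorem \ref{T2}(i) and Lemma \ref{spec}, applied to $G$. If $\beta n$ happens to be one of the $c_{ij}$, use the continuity of $I$ in $n$.

For (ii) and (iii), the points $\beta(p,q,n)$, with integers $p\leq q\leq n/2$, are Zariski dense in $\BC^3$. Suppose $I$ had type $(d,\Lambda)$ at all of them. Each minor in the proof of Lemma \ref{spec} would vanish at all these points outside finitely many hyperplanes $c=c_{ij}$, and hence identically. Then $G$ would have type $(d,\Lambda)$ for all parameters, contrary to Theorem \ref{T2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The duality (\ref{duality}) sends $a=\beta p$ to $-p$ and exchanges $r$ and $s$. Proposition \ref{terminating} thus gives $\ord F(\beta p,b,e;c;x)\leq\min(p,s)$ when $b,c,e$ are algebraically independent over $\BQ(\beta)$. Lemma \ref{spec}, (\ref{confluence}) and continuity in $n$ give the same bound for $I$.

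Conversely, $(\beta p)_\lb(\beta q)_\lb>0$ when $\lb$ has at most $p$ rows. So all pairs with $i\leq\min(p,s)$ are primitive and active. The corresponding lines, with $K_0=\BQ(\beta,q)$, give the reverse inequality.
\end{proof}

\section{An explicit closed equation}

\subsection{Integer $\beta$}

Starting from $f_{-1}=0$ and $f_0=G$, define $f_1,f_2,\ldots$ by
\begin{equation}\label{rec2}
(k+1)xf_{k+1}=\beta xf_k'-k(k+c-1-x)f_k+(k-1+a)(k-1+b)f_{k-1},
\end{equation}
and define $\ell_k$ by $\sum_{k\geq1}\ell_ku^k=\log\sum_{k\geq0}(f_k/f_0)u^k$. Each $\ell_k$ is a polynomial in $a,b,c,1/x$ and the derivatives of $v=G'/G$. It equals $\beta^kv^{(k-1)}/k!$ plus terms of lower order.

\begin{proposition}\label{explicit}
If $\beta=r$ is an integer, then $v$ satisfies the following non-trivial equation of order $2r+1$:
\begin{equation}\label{det}
\det\Bigl(rx\,\ell'_{i+j}+j\bigl((i+j)\ell_{i+j}-(i+j-1)\ell_{i+j-1}\bigr)\Bigr)_{1\leq i\leq r+1,\ 0\leq j\leq r}=0 .
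\end{equation}
\end{proposition}

\begin{proof}
We first treat $F$, in the generic case; the shape of the computation is that of \cite{Rumanov}. Since $s=1$, we have $L=\pl^2+l_1\pl+l_0$. By (\ref{table}), its Wronskian is
$$W(z)\,z^{a+b-1}(z-1)^{c-a-b-1}(1-xz)^{-\beta-e},$$
where $W\in\BK[z]$ is non-zero and of degree at most $r$. This determines $l_1$. Also $l_0$ is the Wronskian of the derivatives of two solutions, divided by the Wronskian of the solutions. By (\ref{table}) again, the only possible finite pole of $\sigma Wl_0$ is a simple pole at $0$, with residue $-abW(0)$. Comparing coefficients, we find
$$\sigma WL=W\bigl(H-x(zH+eN)\bigr)-\bigl((1-xz)\pl W+\beta xW\bigr)N+U,\qquad U\in\BK[z].$$
Apply this to $Y_0$ and use (\ref{PDE}). It follows that
$$\beta(1-x)W\,D_x\log Y_0-\bigl((1-xz)\pl W+\beta xW\bigr)N\log Y_0$$
is a polynomial in $z$. The vanishing of its coefficients of $u,\ldots,u^{r+1}$ is a linear system for the $r+1$ coefficients of $W$. The determinant of this system therefore vanishes, identically in the parameters.

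Now replace $x$ by $x/e$ and let $e\to\infty$. By (\ref{rec}), the coefficient of $x^j$ in $f_k$ is a polynomial in $e$ of degree at most $j$, so the limit exists. It turns (\ref{rec}) into (\ref{rec2}) and the determinant into (\ref{det}).

The entry $(i,j)$ has order $i+j$ in $v$. So the highest derivative occurs only in the last diagonal entry, and induction on the size shows that the equation is non-trivial.
\end{proof}

\subsection{The real and quaternionic Grassmannians}

For the quaternionic Grassmannian, $I(x)=G_2(2p,2q;2n;x)$. For the real one, (\ref{duality}) gives $I(x)=G_2(-p,-q;-n;-2x)$, where $a=-p$ is substituted first. In both cases, (\ref{det}) with $r=2$ is a closed equation for the integral. It is a $3\times3$ determinant involving no Grassmannian of another dimension.

\section{Hook lengths and largest eigenvalues}

\subsection{Hook lengths for all $\beta$}

Let $E_{x,p}$ be the expectation for the probability $\exp(-px)\,x^{|\lb|}(\beta p)_\lb/h_\lb$ on partitions with at most $p$ rows. This is the measure (0.0.22) of \cite{AvM}, with $x$ replaced by $x/\beta$. For $\beta=1$ it comes from random words of Poisson length.

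\begin{proposition}
Let $0\leq k\leq m$ be integers, and put $b=k+1+\beta(p-1)$ and $c=m+1+\beta(p-1)$. For a constant $C>0$,
$$E_{x,p}\Bigl(1_{\{\lb_p\geq m\}}\prod_{\substack{(i,j)\in\lb\\ m-k<j\leq m}}({\rm arm}+1+\beta\,{\rm leg})\Bigr)=C\,x^{mp}\exp(-px)\,G(\beta p,b;c;x).$$
For $\beta=r/s$, this expectation has a type $(r+s,\Lambda')$, with $\Lambda'$ depending only on $\beta$.
\end{proposition}

\begin{proof}
Write $\lb_i=m+\kappa_i$ and $g_i=1+\beta(p-i)$. The boxes of row $i$ in the first $m$ columns have leg $p-i$ and arms $\kappa_i,\ldots,\kappa_i+m-1$. With ordinary Pochhammer symbols, this gives
$$\frac{(\beta p)_\lb}{h_\lb}=\frac{(\beta p)_\kappa}{h_\kappa}\prod_{i=1}^p\frac1{(\kappa_i+g_i)_m}.$$
The product of hooks equals $\prod_i(\kappa_i+g_i)_k$, and
$$\prod_i\frac{(\kappa_i+g_i)_k}{(\kappa_i+g_i)_m}=\frac{(b)_\kappa}{(c)_\kappa}\prod_i\frac{(g_i)_k}{(g_i)_m}.$$
Now sum over $\kappa$. The prefactor adds $mp/x-p$ to $v$. This does not raise the order, and raises the degree by a bounded factor.
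\end{proof}

For $\beta=1$, $k=q-p$ and $m=n-p$, this is the generating function in Theorem 0.2 of \cite{AvM}.

\subsection{The classical ensembles}

Call a function on an interval {\em good} if it has type $(r+s,\Lambda')$ there, for one fixed and sufficiently large $\Lambda'$ depending only on $\beta=r/s$. Affine changes of variable preserve this property. So does convergence, locally uniformly with all derivatives, to a positive limit: normalize the polynomials $P$ to the unit sphere and pass to a subsequence.

\begin{proposition}\label{finite}
For $\beta=r/s$, the distribution function of the largest point in the Jacobi, Laguerre and Gaussian ensembles is good on the interior of its support, whatever the number $p$ of points and the exponents of the weight.
\end{proposition}

\begin{proof}
Take the weights $t^A(1-t)^{-e}$ and $t^A\exp(-t)$, and rescale $[0,x]^p$ to $[0,1]^p$. Up to a constant and a power of $x$, the two distribution functions become (\ref{kaneko}) and $I(-x)$, with $\beta(q-p+1)-1=A$ and $\beta(n-q-p+1)=1$. Theorem \ref{T2}(i) and Lemma \ref{spec} apply.

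With $x=A+\sqrt A\,\xi$, the Laguerre distribution function is proportional to
$$\int_{[0,\infty)^p}|\Delta_p(\tau)|^{2\beta}\prod_iw_A(\xi-\tau_i)\,d\tau_i,\qquad w_A(\xi)=\bigl(1+\xi/\sqrt A\bigr)_+^A\exp(-\sqrt A\,\xi).$$
As $A\to\infty$, each derivative of $w_A$ tends to that of $\exp(-\xi^2/2)$, and is $O(\exp(-|\xi|))$ uniformly in large $A$. So the distribution functions converge to the Gaussian one with all derivatives.
\end{proof}

For $\beta=1/2$, this gives closed third order equations for the largest Wishart eigenvalue and the largest sample canonical correlation. Corollaries 7.2 and 7.4 of \cite{AvM} gave relations coupling different dimensions.

\subsection{The Tracy--Widom distribution}

Consider the Gaussian ensemble with density proportional to
$$|\Delta_p(t)|^{2\beta}\exp\Bigl(-\frac{\beta p}2\sum t_i^2\Bigr).$$
Put $\xi_i=p^{2/3}(t_i-2)$, and let $\Pi_p$ be the distribution function of $\max\xi_i$. We use two published results.

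\begin{itemize}
\item Ram\'{\i}rez, Rider and Vir\'ag \cite[Theorems 1.1 and 1.3]{RRV}: $\Pi_p$ converges weakly to $TW_{2\beta}$, which is everywhere positive.
\item Bourgade, Mody and Pain \cite[Theorem 1.1 and Remark 1.3]{BMP}: let $m_{sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$. For $z=2+{\rm i}\eta$, with $\eta>0$ small enough, and for every $k\geq1$,
$$E\Bigl|\frac1p\sum_j\frac1{t_j-z}-m_{sc}(z)\Bigr|^k\leq\frac{C_k}{(p\eta)^k}.$$
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T4}]
Each $\Pi_p$ is good, by Proposition \ref{finite}. It suffices to bound each derivative of $\Pi_p$ on compact sets, uniformly in large $p$. The Arzel\`a--Ascoli theorem then upgrades weak convergence to convergence with all derivatives.

Take $\eta=p^{-2/3}$ above. Since $m_{sc}(z)=-1+O(p^{-1/3})$, all moments of
$$Z=\sum_j\frac1{{\rm i}-\xi_j}-p^{1/3}$$
are bounded uniformly in $p$. Put $\pi(\xi)=(1+\xi^2)^{-1}$, and note that $\sum\pi(\xi_j)=-{\rm Im}\,Z\leq|Z|$.

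Let $g$ be smooth, compactly supported, and equal to $1$ near a given compact interval. For $x$ in that interval and small $h$, the change of variables $\xi_i\mapsto\xi_i+hg(\xi_i)$ gives
$$\Pi_p(x+h)=E\bigl(1_{\{\max\xi_i\leq x\}}\exp S(h)\bigr),$$
where
\begin{align*}
S(h)={}&\beta\sum_{i\neq j}\log\bigl(1+hg[\xi_i,\xi_j]\bigr)+\sum_i\log\bigl(1+hg'(\xi_i)\bigr)\\
&-\sum_i\bigl(V(\xi_i+hg(\xi_i))-V(\xi_i)\bigr).
\end{align*}
Here $g[\cdot,\cdot]$ is the divided difference, and $V(\xi)=\beta(2p^{1/3}\xi+p^{-1/3}\xi^2/2)$. Since $g$ has compact support,
\begin{align*}
g[\xi,\xi']&=-g(\xi)\,\xi'\pi(\xi')-g(\xi')\,\xi\pi(\xi)+O\bigl(\pi(\xi)\pi(\xi')\bigr),\\
g[\xi,\xi']^2&=O\bigl(\pi(\xi)\pi(\xi')\bigr).
\end{align*}
The first estimate gives
$$S'(0)=2\beta\,({\rm Re}\,Z)\sum_ig(\xi_i)+O(1+|Z|^2)=O(1+|Z|^2).$$
The second gives $S^{(k)}(0)=O(1+|Z|^2)$ for each $k\geq2$. For fixed $p$, the derivatives of $S$ are bounded for small $h$, so we may differentiate under the expectation. Hence $|\Pi_p^{(k)}(x)|\leq C_k'\,E(1+|Z|^2)^k$, which is bounded uniformly in $p$.
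\end{proof}

\end{document}
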